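# A short proof that fat graphs model the moduli of open-closed cobordisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Godin and Egas Santander showed that the categories of open-closed and of admissible fat graphs are classifying spaces for the mapping class groups of open-closed cobordisms. We prove both statements by one induction on a finite set of arcs, without assuming that any arc complex is contractible. The same induction gives an integral comparison between admissible fat graphs and Costello's black and white graphs.

## 1. Introduction

Fat graphs turn the moduli space of Riemann surfaces into a combinatorial object. Field theories call for versions adapted to cobordisms, in which the outgoing boundary circles play a special role. Two such versions are Godin's admissible fat graphs and Costello's black and white graphs, which were compared by Egas Santander [ES].

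In this paper we give a short proof of the main theorem of [ES], its Theorem A, and then derive its Theorem B. The remaining results of [ES] concern the gluing of cobordisms, and we do not reprove them. We first recall the setting, and then state each theorem together with the earlier work on it.

### 1.1. Cobordisms and their mapping class groups

An *open-closed cobordism* $S$ is a compact oriented surface with disjoint parametrized circles (*closed* boundaries) and intervals (*open* boundaries) in $\partial S$. These are divided into an ordered *incoming* family and an ordered *outgoing* family. The rest of $\partial S$ is *free*. The group $\mathrm{Mod}(S)$ consists of the isotopy classes of orientation preserving diffeomorphisms which fix the parametrized boundary pointwise. We call $S$ *positive* if each component has some boundary which is neither free nor outgoing closed.

### 1.2. Admissible fat graphs

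Godin [G1, G2] introduced a category $\mathcal{F}at^{oc}$ of fat graphs with labelled leaves. Its subcategory $\mathcal{F}at^{ad}$ consists of graphs whose outgoing closed boundary cycles are disjoint embedded circles.

**Theorem A.** *There is a homotopy equivalence*
$$|\mathcal{F}at^{oc}|\simeq\coprod_S \mathrm{BMod}(S),$$
*indexed by the types of cobordism with some non-free boundary in every component. It restricts to a homotopy equivalence*
$$|\mathcal{F}at^{ad}|\simeq\coprod_{S\text{ positive}} \mathrm{BMod}(S).$$

The theorem is stated in [G2]. Egas Santander noted a gap in the admissible case and gave another proof. It starts from the contractibility of the arc complex [Har, Hat1], and passes to filling arc systems by Quillen's Theorem A and an induction over surfaces. It then translates admissibility into three global conditions, reruns Hatcher's flow on the resulting subcomplex, and treats additional marked points by a separate argument.

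We keep the duality between graphs and arcs used in [Har, G1, ES], and replace the other steps by one observation. A filling arc system is admissible exactly when each of its polygons meets the outgoing circles in a connected or empty set. This condition survives cutting a polygon in two. It also survives attaching a triangle whose new corner is not outgoing. These two operations suffice to contract the poset of filling systems.

The surgery which produces the triangle is Hatcher's [Hat1]. Surgery along a whole maximal system appears in [Hat2] and in Mosher's combing [Mo]. The closest earlier argument is that of Hensel, Osajda and Przytycki [HOP, Theorem 10.3] for filling systems on punctured surfaces. From it we take the ideas of deleting an outermost arc from a finite set and of keeping both surgered arcs. They prove an equivariant statement through the theory of dismantlable graphs, and do not consider admissibility. Here a linear order on crossings takes the place of that theory.

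### 1.3. Black and white graphs

Costello [C1, C2] constructed a rational chain model of moduli space, which Wahl and Westerland [WW] described by graphs with black and white vertices. Write $\mathcal{BW}_S$ for the integral complex of such graphs of type $S$.

**Theorem B.** *For positive $S$, the complex $\mathcal{BW}_S$ is chain homotopy equivalent to the cellular chain complex of $|\mathcal{F}at^{ad}_S|$. In particular $H_*(\mathcal{BW}_S)\cong H_*(\mathrm{BMod}(S);\mathbb Z)$.*

The proof in [ES] builds a filtration of $\mathcal{F}at^{ad}$ by quasi-cells. We use acyclic carriers instead. A space-level form of Costello's theorem on field theories was obtained in [BSZ], with the contractibility of arc complexes as an input.

Section 2 fixes the terminology and lists the facts about surfaces that we use. Section 3 proves Theorem A, and Section 4 proves Theorem B.

## 2. Preliminary definitions

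**Definition 2.1.** A *fat graph* is a finite graph with a cyclic order on the half-edges at each vertex. Its *leaves* are its univalent vertices. The other vertices, and the edges between them, are *inner*. Thickening the graph gives an oriented surface, whose boundary circles trace closed walks called *boundary cycles*.

An automorphism of a connected fat graph which fixes a leaf fixes every half-edge, and so is the identity.

Unless we say otherwise, $S$ is connected, has some non-free boundary, and is not a disc with only one or two parametrized boundaries.

**Construction 2.2.** Mark the open boundaries of $S$, and mark a short interval around the base point of each closed boundary. Collapse the closure of each component of the unmarked boundary to a point. This gives a compact surface $\Sigma$ with a finite set $V$ of *vertices*. Free boundary circles become interior vertices, and the marked intervals become *boundary edges*. A closed boundary becomes a circle with one vertex and one edge.

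We identify $\mathrm{Mod}(S)$ with the group of isotopy classes of orientation preserving homeomorphisms of $(\Sigma,V)$ which fix $\partial\Sigma$ pointwise.

**Definition 2.3.** An *arc* is an isotopy class of simple paths in $\Sigma$ with endpoints in $V$ and interior disjoint from $V\cup\partial\Sigma$. The endpoints may coincide. We exclude trivial loops and paths parallel to a boundary edge. An *arc system* is a set of arcs, possibly empty, which have representatives with disjoint interiors. It *fills* if it cuts $\Sigma$ into polygons with no interior vertices.

A monogon or bigon would give an excluded or repeated arc, and conversely. Hence filling systems are the same as isotopy classes of cell structures on $\Sigma$ with vertex set $V$ in which every polygon has at least three sides.

**Remark 2.4.** We use the following standard facts; see [FM, Chapters 1–2] and [FST, §2].

1. The surface $X=\Sigma\setminus V$ has a complete hyperbolic metric of finite area with geodesic boundary. Each arc has a unique geodesic representative, and two of these cross finitely often. Arcs form a system exactly when their geodesics are disjoint, and disjoint representatives of a system are unique up to ambient isotopy.
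2. Every arc system lies in a maximal one, and a maximal one is a triangulation.
3. A homeomorphism of a disc fixing the boundary is isotopic to the identity relative to the boundary (the Alexander trick).

We fix such a metric and identify arcs with their geodesics in $X$.

## 3. Categories of fat graphs

### 3.1. The definition

**Definition 3.1.** An *open-closed fat graph* is a fat graph with a leaf in every component, in which each leaf is labelled incoming or outgoing, and open or closed. The incoming leaves are ordered, as are the outgoing ones. Inner vertices are at least trivalent, and a closed leaf is the only leaf on its boundary cycle. Corollas with one or two leaves are allowed as degenerate components.

The graph is *admissible* if the boundary cycles of its outgoing closed leaves, with the leaf edges omitted, are disjoint embedded circles.

The thickening of such a graph is a cobordism, with one parametrized boundary for each leaf. We call it the *type* of the graph.

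**Definition 3.2.** The objects of $\mathcal{F}at^{oc}$ are the isomorphism classes of open-closed fat graphs. A morphism $\Gamma\to\Gamma/F$ is the collapse of a forest $F$ of inner edges. The category $\mathcal{F}at^{ad}$ is the full subcategory on admissible graphs of positive type. A subscript $S$ denotes the full subcategory on graphs of type $S$.

### 3.2. Fat graphs as classifying spaces

Let $O\subset\Sigma$ be either the empty set or the union of the outgoing closed boundary circles. For a polygon $R$ obtained by cutting $\Sigma$, let $R_O\subset\partial R$ be the preimage of $O$. A boundary edge occurs only once as a side, so each component of $R_O$ is a single corner or a single side.

**Definition 3.3.** A filling system is *$O$-admissible* if $R_O$ is connected or empty for each of its polygons $R$. Let $\mathcal A(O)$ be the poset of these systems under inclusion. Let $\mathcal A(O,q)$ be the subposet of those containing a given arc system $q$.

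Thus $\mathcal A(\emptyset)$ consists of all filling systems. The following result is proved in Section 3.2.1.

**Proposition 3.4.** *If $V\not\subset O$ and no arc of $q$ has an endpoint in $O$, then $|\mathcal A(O,q)|$ is contractible.*

Theorem A needs only the case $q=\emptyset$. A filling system $\alpha$ has a dual fat graph $\Gamma_\alpha$, with an inner vertex for each polygon, an inner edge for each arc and a leaf for each boundary edge.

**Lemma 3.5.**

1. *The group $\mathrm{Mod}(S)$ acts freely on $\mathcal A(\emptyset)$, and $\alpha\mapsto\Gamma_\alpha$ identifies the orbits with the objects of $\mathcal{F}at^{oc}_S$.*
2. *For $F\subset\alpha$, the system $\alpha\setminus F$ fills if and only if $F$ is dual to a forest. In that case $\Gamma_{\alpha\setminus F}=\Gamma_\alpha/F$.*
3. *Let $O$ be the union of the outgoing closed circles. Then $\Gamma_\alpha$ is admissible if and only if $\alpha$ is $O$-admissible.*

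*Proof.* (1) Given $\Gamma$ of type $S$, take a polygon for each inner vertex, with a side for each half-edge, and glue along the inner edges. The result is the thickening of $\Gamma$ with its unmarked boundary collapsed. It is therefore a copy of $\Sigma$, and $\Gamma$ is dual to a filling system.

An isomorphism $\Gamma_\alpha\to\Gamma_\beta$ matches polygons and sides, so it is induced by a mapping class taking $\alpha$ to $\beta$. This class is unique by the Alexander trick. Conversely, a mapping class taking $\alpha$ to $\beta$ induces such an isomorphism. The action is free because $\Gamma_\alpha$ has no nontrivial automorphisms.

(2) The open regions of $\alpha\setminus F$ retract onto the components of the graph formed by the inner vertices and the edges dual to $F$. They are discs exactly when these components are trees.

(3) The boundary cycle of an outgoing closed leaf runs once around the vertex of its circle, through the polygons with a corner there. Omitting the leaf edge merges its first and last visits, and these two corners are joined by a side in $O$. So the outgoing cycles together visit the vertex dual to $R$ once for each component of $R_O$. As inner vertices are at least trivalent, no cycle is constant or doubles back along an edge. The cycles are therefore disjoint embedded circles exactly when no vertex is visited twice. ∎

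*Proof of Theorem A.* Collapses preserve type, so we may fix $S$. The categories and the group are products over the components of $S$, so we may assume that $S$ is connected. For a disc with one or two parametrized boundaries, the only graph is the corolla and the group is trivial.

In all other cases, Lemma 3.5 shows that a chain of collapses starting at $\Gamma_\alpha$ lifts uniquely to a chain $\alpha=\alpha_0\supseteq\dots\supseteq\alpha_k$ of filling systems. Hence
$$|\mathcal{F}at^{oc}_S|=|\mathcal A(\emptyset)|/\mathrm{Mod}(S),\qquad |\mathcal{F}at^{ad}_S|=|\mathcal A(O)|/\mathrm{Mod}(S),$$
where in the second equation $S$ is positive and $O$ is the union of its outgoing closed circles. Positivity gives $V\not\subset O$. The actions are free on simplices, and both posets are contractible by Proposition 3.4. So both quotients are classifying spaces for $\mathrm{Mod}(S)$. The inclusion of one in the other is covered by an equivariant map of universal covers, and is thus a homotopy equivalence. ∎

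**Remark 3.6.** The argument also applies when the only boundary outside $O$ consists of one or more free circles. If all the boundary is outgoing closed, every corner lies in $O$ and no nondegenerate graph is admissible.

#### 3.2.1. The posets of arc systems are contractible

Fix $O$ and $q$ as in Proposition 3.4. We contract the poset towards a triangulation.

**Lemma 3.7.** *There is a triangulation $T\in\mathcal A(O,q)$ in which every arc has an endpoint outside $O$.*

*Proof.* Call an arc *bad* if both its endpoints lie in $O$. Choose a triangulation $T\supseteq q$ with the fewest bad arcs, and suppose that it has one.

Then some bad arc is a side of a triangle whose opposite corner is outside $O$. Indeed, if no triangle has all its corners in $O$, any bad arc will do. Otherwise, since $\Sigma$ is connected and $V\not\subset O$, some arc separates such a triangle from one with a corner outside $O$.

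The other two sides of the latter triangle are not bad, so this arc borders two different triangles. Replace it by the other diagonal of their union. The new arc is not bad and $q$ is untouched, which contradicts minimality.

So $T$ has no bad arcs. Two corners of a triangle which lie in $O$ are then joined by a side in $O$, so $T$ is $O$-admissible. ∎

**Construction 3.8.** Write $T=\{t_1,\dots,t_m\}$, and orient each $t_i$ so that it starts outside $O$. Order the points of $t_1\cup\dots\cup t_m\subset X$ first by the index $i$ and then along $t_i$.

For an arc $a$, let $c(a)$ be the number of its crossings with $T$, and let $p(a)$ be the first of them in this order. Since $T$ is maximal, $c(a)=0$ only for $a\in T$. In that case put $p(a)=\infty$.

Let $a\notin T$, with $p(a)\in t_i$, and let $s$ be the part of $t_i$ before $p(a)$. The universal cover of $X$ is a convex subset of the hyperbolic plane. Choose a lift $\tilde a$, and let $\tilde s$ be the lift of $s$ ending on it. Let $\Delta$ be the ideal triangle spanned by $\tilde a$ and the ideal starting point of $\tilde s$. We call this point the *apex*. It lies over a vertex outside $O$.

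**Lemma 3.9.**

1. *The interior of $\Delta$ embeds in $X$, with image $D$, say. The two sides at the apex project to arcs or boundary edges $a'$ and $a''$. None of $a,a',a''$ meets $D$, and no two of them cross.*
2. *An arc $b$ disjoint from $a$ with $p(b)\ge p(a)$ misses $D$.*
3. *If $a'$ is an arc, then $c(a')<c(a)$ and $p(a')>p(a)$. The same holds for $a''$.*

*Proof.* The tripod $Y=\tilde a\cup\tilde s$ divides the hyperbolic plane into three regions. Each meets the circle at infinity in a closed interval between two vertices of $\Delta$. This gives the following.

$(*)$ If a connected set is disjoint from $Y$, then the convex hull of its ideal points misses the interior of $\Delta$.

(1) By the choice of $p(a)$, the tripod $a\cup s$ is embedded in $X$. So $gY\cap Y=\emptyset$ for every deck transformation $g\neq1$, and $g\Delta$ misses the interior of $\Delta$ by $(*)$. In particular, no side of a translate of $\Delta$ enters $\Delta$ or crosses one of its sides. All the assertions follow.

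(2) Such an arc is not $t_i$ and does not cross $s$. Its lifts are therefore disjoint from $Y$, and $(*)$ applies.

(3) Let $\tilde a'$ be the side of $\Delta$ over $a'$. A lift of an arc of $T$ which crosses $\tilde a'$ enters $\Delta$, and so meets $Y$ by $(*)$. It is not the lift containing $\tilde s$, which is asymptotic to $\tilde a'$. Hence it misses $\tilde s$ and crosses $\tilde a$. The lift containing $\tilde s$ crosses $\tilde a$ as well. Thus $c(a')<c(a)$, and in particular $a'\ne a$.

The arcs $t_1,\dots,t_{i-1}$ are disjoint from $a$. By (2) they miss $D$, so they do not cross $a'$. Finally $s\subset D$ and $p(a)\in a$, so $a'$ meets neither $s$ nor $p(a)$, by (1). Thus $p(a')>p(a)$. ∎

*Proof of Proposition 3.4.* For $a\notin T$, let $N(a)$ consist of those of $a',a''$ which are arcs. Call a finite set of arcs $K\supseteq T$ *saturated* if $N(a)\subset K$ for all $a\in K\setminus T$. Let $\mathcal A_K\subset\mathcal A(O,q)$ be the subposet of systems contained in $K$.

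Since surgery lowers $c$, every finite set of arcs lies in a saturated one. So every compact subset of $|\mathcal A(O,q)|$ lies in some $|\mathcal A_K|$, and it suffices to show that these are contractible. We induct on the size of $K$.

If $K=T$, then $T$ is the greatest element of $\mathcal A_K$. Otherwise choose $a\in K$ with $p(a)$ least. Then $a\notin T$. Since surgery raises $p$, the arc $a$ lies in no $N(b)$ with $b\in K\setminus T$. Hence $K\setminus\{a\}$ is saturated. For $\alpha\in\mathcal A_K$ put
$$f(\alpha)=\begin{cases}\alpha\cup N(a)&\text{if }a\in\alpha,\\ \alpha&\text{otherwise,}\end{cases}\qquad\qquad r(\alpha)=f(\alpha)\setminus\{a\}.$$
We check that both lie in $\mathcal A_K$. Only the case $a\in\alpha$ needs an argument.

By Lemma 3.9(1) and (2), the set $f(\alpha)$ is an arc system and the triangle $D$ is one of its regions. It is obtained by cutting polygons of $\alpha$ along diagonals, so it fills. If $R_O$ is empty, a corner or a side, the same is true for both halves of $R$. So $f(\alpha)$ is $O$-admissible.

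Since $a$ differs from $a'$ and $a''$, the polygon $R$ of $f(\alpha)$ on the other side of $a$ is not $D$. Deleting $a$ therefore merges $R$ and $D$ into a polygon. Its only new corner is the apex, and both of its new sides end there. As the apex is outside $O$, the part of this polygon over $O$ is still $R_O$. So $r(\alpha)$ fills and is $O$-admissible. It contains $q$ because $a\notin T$.

The maps $f$ and $r$ preserve inclusion, and
$$\alpha\subseteq f(\alpha)\supseteq r(\alpha).$$
Comparable maps of posets are homotopic, so $r$ is homotopic to the identity. It is also a retraction onto $\mathcal A_{K\setminus\{a\}}$, which is contractible by induction. ∎

This completes the proof of Theorem A.

## 4. The complex of black and white graphs

### 4.1. The definition

We recall the complex of [WW, §2] and [ES].

**Definition 4.1.** A *black and white graph* is a fat graph whose inner vertices are black or white. Black vertices are at least trivalent. White vertices are ordered and may have any positive valence; univalent ones count as inner. Each white vertex has a distinguished *start* half-edge.

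The leaves are labelled as in Definition 3.1, except that none is outgoing closed and that a start half-edge may lead to an *unlabelled* leaf. Unlabelled leaves are ignored in the condition on closed leaves. A white vertex thickens to an annulus, whose inner circle is an outgoing closed boundary. The *degree* of the graph is
$$\sum_{v\text{ black}}(|v|-3)+\sum_{v\text{ white}}(|v|-1),$$
and degenerate corollas have degree zero.

An *orientation* is an ordering, up to even permutations, of the inner vertices and the half-edges at them. We write it as a wedge product. In [ES] each leaf is also listed together with its half-edge; these pairs do not affect any sign.

**Definition 4.2.** The complex $\mathcal{BW}_S$ is generated by the isomorphism classes of oriented graphs of type $S$, with reversal of orientation acting as $-1$. The differential is the sum of all blow-ups.

A *blow-up* at $v$ moves a run of at least two consecutive half-edges to a new black vertex $w$, joined to $v$ by an edge $\{h_v,h_w\}$. The orientation $v\wedge\eta$ becomes $v\wedge w\wedge h_v\wedge h_w\wedge\eta$. The following rules apply.

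- A black $v$ must remain at least trivalent, and complementary runs give the same blow-up.
- At a white $v$ the run may contain all the half-edges, beginning at any one of them. If it contains the start half-edge, then $h_v$ becomes the start half-edge.
- If the run contains an unlabelled leaf, the term is zero unless $w$ is trivalent. In that case the leaf and $w$ are erased. The factor $w\wedge h_1\wedge h_2\wedge h_3$ is removed from the orientation, where the $h_j$ are the half-edges at $w$ in cyclic order.

### 4.2. Comparison with admissible fat graphs

Let $S$ be positive and let $O$ be the union of its outgoing closed circles.

**Definition 4.3.** A *crown* is an annulus without interior vertices, bounded by a circle of $O$ and by a cycle of one or more sides. A *dissection* is an arc system with no endpoint in $O$ which cuts $\Sigma$ into polygons and crowns. A *pointer* in a crown is a homotopy class of paths from the vertex in $O$ to a side or a corner of the other boundary. A *marked graph* is a dissection with a pointer in each crown.

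Such systems, with punctures in place of $O$, go back to Harer [Har]. Dually, polygons give black vertices and crowns give white ones. A pointer to a side specifies the start half-edge, and a pointer to a corner specifies an unlabelled leaf in that corner.

A crown cut along its pointer is a disc, so the proof of Lemma 3.5(1) applies. Thus $\mathrm{Mod}(S)$ acts freely on marked graphs, and the orbits are the black and white graphs of type $S$.

The nonzero blow-ups lift to two kinds of move.

- **Cut.** Add an arc $b$ with no endpoint in $O$ to the dissection. If $b$ cuts off the side where a pointer ends, shorten the pointer so that it ends on $b$. The move is forbidden if $b$ cuts off a corner where a pointer ends. The orientation is multiplied on the left by $-w\wedge h_v\wedge h_w$.
- **Slide.** Move a pointer from a corner to an adjacent side. Write the orientation as $u\wedge\eta$, where $u$ is the half-edge of the unlabelled leaf. By Definition 4.2, it becomes $\eta$ for the following side and $-\eta$ for the preceding side.

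Let $B$ be the group generated by oriented marked graphs, with reversal acting as $-1$, and let $d$ be the sum of all moves. The coinvariants of $B$ under $\mathrm{Mod}(S)$ are $\mathcal{BW}_S$.

In degree zero every valence is odd, so there is a canonical orientation $\bigwedge_v(v\wedge h_1\wedge\dots\wedge h_{|v|})$, using the cyclic orders. Let $\varepsilon\colon B_0\to\mathbb Z$ send each canonically oriented marked graph to $1$.

**Lemma 4.4.** *We have $d^2=0$ and $\varepsilon d=0$.*

*Proof.* The first identity is the cancellation of [WW, §2], with markings. Each move inserts or removes an odd number of symbols, so two moves which can be made in either order cancel. The only other terms of $d^2$ slide a pointer away from a corner and then cut that corner off. Here the two directions of sliding give the same marked graph with opposite signs.

A graph of degree one has a single vertex of even valence, and its differential has two terms. If they are slides, they have opposite signs. If they are cuts, they are interchanged by rotating the half-edges at that vertex by one step, which is an odd permutation. In both cases $\varepsilon d=0$. ∎

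For a dissection $q$, let $B(q)\subset B$ be the subcomplex spanned by the marked graphs whose dissection contains $q$.

**Lemma 4.5.** *The augmented complex $B(q)$ is acyclic.*

*Proof.* The complex $B(q)$ is the tensor product of the corresponding complexes for the pieces of $q$. By the Künneth theorem, it suffices to treat one polygon or crown. We induct on its number of sides by the usual device of forgetting a leaf. A triangle gives $\mathbb Z$. A crown with one side gives the cellular chain complex of a line.

For any larger piece, fix consecutive labelled leaves $\ell_0,\ell$. Given a marked graph $G$, define $G'$ as follows. If $\ell$ is attached by a start half-edge, remove its label. Otherwise erase $\ell$, and also its inner vertex if this is black and becomes bivalent.

Walk along the boundary of $G'$ from $\ell_0$ to the next labelled leaf, counting an unlabelled leaf as one edge. The walk meets edges and corners
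$$e_0,\ c_1,\ e_1,\ \dots,\ c_k,\ e_k .$$
The graphs over $G'$ are obtained by attaching $\ell$ at one of these places, where attaching it to an unlabelled leaf means labelling that leaf. Denote them by the same letters. Then $\deg e_j=\deg G'$ and $\deg c_j=\deg G'+1$.

It follows that $d$ does not raise $\deg G'$, and preserves it only on terms going from a $c$ to an $e$. These are the two blow-ups whose run consists of $\ell$ and one of its neighbours. So if we filter by $\deg G'$, the associated graded differential is
$$dc_j=\pm e_{j-1}\pm e_j,\qquad de_j=0 .$$

The graphs $e_0$, in which $\ell_0$ and $\ell$ meet at a trivalent black vertex, span a subcomplex. It is isomorphic to the complex of a piece with one side fewer. By the formula above, the quotient has a finite filtration with acyclic graded pieces. By induction the homology is therefore $\mathbb Z$, in degree zero. The surjection $\varepsilon$ is then an isomorphism on it. ∎

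We use the acyclic carrier theorem [Mu, §13] in the following form. Let $E,E'$ be nonnegatively graded augmented complexes, with $E$ free on a given basis. Assign to each basis element $x$ an acyclic augmented subcomplex $E'(x)$, so that $E'(y)\subset E'(x)$ whenever $y$ occurs in $dx$. Then there is an augmentation preserving chain map sending each $x$ into $E'(x)$, and any two such maps are chain homotopic. If a group acts compatibly, and freely on the basis up to sign, the maps and homotopies can be made equivariant by constructing them on orbit representatives.

*Proof of Theorem B.* Disjoint unions give tensor products, and the exceptional discs give $\mathbb Z$ on both sides. So we may keep our standing assumptions on $S$.

Let $C$ and $C(q)$ be the simplicial chain complexes of $|\mathcal A(O)|$ and $|\mathcal A(O,q)|$. For a dissection $q$, the augmented complex $C(q)$ is acyclic by Proposition 3.4.

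For $\alpha\in\mathcal A(O)$, let $q(\alpha)$ consist of the arcs of $\alpha$ with no endpoint in $O$. The discarded arcs are dual to the edges of the disjoint outgoing circles of $\Gamma_\alpha$. The polygons along each circle therefore merge into a crown, which has at least one side because $S$ is positive. So $q(\alpha)$ is a dissection.

Assign $C(q)$ to a marked graph with dissection $q$. Assign $B(q(\alpha_0))$ to a simplex $\alpha_0\subset\dots\subset\alpha_k$. These are equivariant acyclic carriers, the second by Lemma 4.5. They give equivariant chain maps
$$\varphi\colon B\to C,\qquad \psi\colon C\to B,$$
with $\varphi(B(q))\subset C(q)$ and $\psi(C(q))\subset B(q)$ for every dissection $q$.

Both $\psi\varphi$ and the identity send a marked graph with dissection $q$ into $B(q)$. Both $\varphi\psi$ and the identity send a simplex with least element $\alpha_0$ into $C(q(\alpha_0))$. Hence the two composites are equivariantly homotopic to the identity.

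Taking coinvariants gives a chain homotopy equivalence between $\mathcal{BW}_S$ and the cellular chain complex of $|\mathcal A(O)|/\mathrm{Mod}(S)=|\mathcal{F}at^{ad}_S|$. The statement about homology follows from Theorem A. ∎

## References

[BSZ] S. Barkan, J. Steinebrunner and A. Y. Zhang, *Open 2D TFTs admit initial open-closed extensions*, arXiv:2509.02553.

[C1] K. Costello, *A dual version of the ribbon graph decomposition of moduli space*, Geom. Topol. 11 (2007), 1637–1652.

[C2] K. Costello, *Topological conformal field theories and Calabi–Yau categories*, Adv. Math. 210 (2007), 165–214.

[ES] D. Egas Santander, *Comparing fat graph models of moduli space*, arXiv:1508.03433.

[FM] B. Farb and D. Margalit, *A primer on mapping class groups*, Princeton University Press, 2012.

[FST] S. Fomin, M. Shapiro and D. Thurston, *Cluster algebras and triangulated surfaces. Part I: Cluster complexes*, Acta Math. 201 (2008), 83–146.

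[G1] V. Godin, *The unstable integral homology of the mapping class groups of a surface with boundary*, Math. Ann. 337 (2007), 15–60.

[G2] V. Godin, *Higher string topology operations*, arXiv:0711.4859.

[Har] J. Harer, *The virtual cohomological dimension of the mapping class group of an orientable surface*, Invent. Math. 84 (1986), 157–176.

[Hat1] A. Hatcher, *On triangulations of surfaces*, Topology Appl. 40 (1991), 189–194.

[Hat2] A. Hatcher, *Homological stability for automorphism groups of free groups*, Comment. Math. Helv. 70 (1995), 39–62.

[HOP] S. Hensel, D. Osajda and P. Przytycki, *Realisation and dismantlability*, Geom. Topol. 18 (2014), 2079–2126; arXiv:1205.0513.

[Mo] L. Mosher, *Mapping class groups are automatic*, Ann. of Math. 142 (1995), 303–384.

[Mu] J. Munkres, *Elements of algebraic topology*, Addison-Wesley, 1984.

[WW] N. Wahl and C. Westerland, *Hochschild homology of structured algebras*, Adv. Math. 288 (2016), 240–307; arXiv:1110.0651.
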